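# A short proof of the Keller–Otani dimension theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keller and Otani computed the Hausdorff and packing dimensions of the sets on which the maximal invariant graph of an Anosov-driven concave map vanishes or bifurcates. Their proof imports four theorems of multifractal analysis and modifies the proof of one of them. We give a short proof that uses none of these. We average an equilibrium state along short unstable arcs and compute the resulting mass of every small ball up to a constant factor. All the dimension formulas follow from this one estimate. We also correct one clause of the original statement, which is false as printed.

## 1. The theorem

Let $T$ be a topologically mixing $C^2$ Anosov diffeomorphism of a compact Riemannian surface $\Theta$, and let $g:\Theta\to(0,\infty)$ be Hölder continuous. Let $h\in C^1[0,\infty)$ be increasing and strictly concave, with $h(0)=0$, $h'(0)=1$ and $h(x)/x\to0$ as $x\to\infty$. For $t\in\mathbb R$ consider the skew product
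$$(\theta,x)\mapsto\bigl(T\theta,\ e^{-t}g(\theta)h(x)\bigr).$$
Choose $M_t>0$ with $e^{-t}g(\theta)h(M_t)<M_t$ for all $\theta$. The maximal invariant function $\varphi_t$ is the limit of the decreasing sequence
$$\varphi_{t,0}=M_t,\qquad \varphi_{t,n+1}(\theta)=e^{-t}g(T^{-1}\theta)\,h\bigl(\varphi_{t,n}(T^{-1}\theta)\bigr).$$
The zero set, the bifurcation set and the global attractor are
$$N_t=\{\varphi_t=0\},\qquad S_t=\bigl\{\theta:\inf\{s:\varphi_s(\theta)=0\}=t\bigr\},\qquad \mathcal A_t=\{(\theta,x):0\le x\le\varphi_t(\theta)\}.$$

Put $\Phi=\log g$ and $u=-\log\|dT|E^s\|$. Let $\mathcal P_T$ be the set of invariant probability measures, and write $\mu(F)=\int F\,d\mu$. Let $\gamma_{\min}$ and $\gamma_{\max}$ be the extreme values of $\mu(\Phi)$ on $\mathcal P_T$. Let $m$ be the SRB measure of $T^{-1}$, and put $\gamma_c=m(\Phi)$. For $t\in I=(\gamma_{\min},\gamma_{\max})$ define
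$$D(t)=\sup\left\{\frac{h_T(\mu)}{\mu(u)}:\ \mu\in\mathcal P_T,\ \mu(\Phi)=t\right\},\tag{1}$$
where $h_T$ denotes entropy.

**Theorem.** *Suppose $\gamma_{\min}<\gamma_{\max}$. Then $\gamma_c\in I$, and the following hold for $t\in I$.*

**(a)** *The function $D:I\to[0,1]$ is real analytic, with $D(\gamma_c)=1$ and $D''(\gamma_c)<0$. Moreover $D'(t)>0$ for $t<\gamma_c$ and $D'(t)<0$ for $t>\gamma_c$.*

**(b)** *We have*
$$\begin{aligned}\dim_H N_t=\dim_H S_t&=1+D(t)&&\text{if }t\le\gamma_c,\\ \dim_H(\Theta\setminus N_t)=\dim_P(\Theta\setminus N_t)=\dim_H S_t&=1+D(t)&&\text{if }t\ge\gamma_c.\end{aligned}$$

**(c)** *The supremum in (1) is attained by an ergodic equilibrium state $\mu_t$. This is the only $\mu\in\mathcal P_T$ with $\mu(S_t)=1$ and $h_T(\mu)/\mu(u)=D(t)$.*

**(d)** *The average $\nu_t$ of $\mu_t$ along short unstable arcs, defined in Section 5, satisfies $\nu_t(S_t)=1$ and $\dim_H\nu_t=1+D(t)$.*

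**(e)** *We have $\dim_PN_t=2$. The Hausdorff and packing dimensions of $\mathcal A_t$ both equal $3$ if $t\le\gamma_c$, and $2+D(t)$ if $t\ge\gamma_c$.*

Parts (a)–(d) are the main theorem of Keller and Otani [KO, Theorem 2], with one necessary correction. They state $\dim_H\mu_t=1+D(t)$. Section 7 shows that this fails already for the cat map, and (d) is its correct form. Part (e) comprises their corollary to that theorem and their Theorem 3. Their Theorem 1 is contained in Lemma 1 below. All references to [KO] are to the arXiv version.

### Previous work

The proof in [KO] is the only one I know. It rests on four theorems in Barreira's book [Ba]:

- the conditional variational principle for $u$-dimension and the analyticity of the spectrum (Theorems 10.1.4 and 10.3.1, going back to Barreira and Saussol [BS]);
- a dimension formula for level sets on hyperbolic sets and the construction of a non-invariant measure of full dimension on them (Theorems 12.2.2 and 12.3.1, going back to Barreira and Valls [BV]).

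These theorems concern points whose Birkhoff averages converge, whereas $N_t$ and $S_t$ are governed by a lower limit. Keller and Otani therefore go into the proof of the last theorem and modify it in three ways. Later papers treat the stability index of the same systems [K] and the dimension of the analogous sets for sigmoidal fibre maps over baker maps [KO2].

### What is new

The main simplification is Lemma 3. It is an elementary comparison, valid for *any* probability measure, between the masses of Bowen balls and the masses of ordinary balls after averaging along unstable arcs. It yields estimate (7), which holds at *every* point, so divergent Birkhoff averages need no separate treatment. The fibre dynamics is handled by one explicit subsolution.

Beyond the textbook facts in Section 2, the argument is self-contained. It invokes no multifractal theorem, $u$-dimension, symbolic coding, regularity of holonomies, or product theorem for dimensions.

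Several ideas are borrowed. The pressure equations in Lemma 2 come from [BS], and the argument for the sign of $D'$ follows [KO]. The use of a non-invariant measure comes from [BV]. Comparing Bowen balls with arcs and reading dimensions from Gibbs measures are classical methods; see [M, PW]. The infimum in Lemma 1 is Loynes's solution of the queueing recursion [L]. Keller [K] noted the link with queues and proved a related lower bound when $h'$ is Hölder.

## 2. Standard facts

We use an adapted Riemannian metric. This changes distances by a bounded factor and $u$ by a coboundary, so it does not affect the theorem. Write $B(\theta,r)$ for the closed ball, and put
$$\Sigma_nF=\sum_{k=1}^nF\circ T^{-k},\qquad B_n(\theta,\varepsilon)=\{x:\ d(T^{-k}x,T^{-k}\theta)\le\varepsilon\text{ for }0\le k\le n\}.$$
Thus $B_n(\theta,\varepsilon)$ is the image under $T^n$ of the usual Bowen ball at $T^{-n}\theta$. The notation $A\asymp B$ means that $A/B$ lies between positive constants independent of $\theta$ and $n$.

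Let $W^s_\rho(x)$ and $W^u_\rho(x)$ be the stable and unstable arcs of length $2\rho$ centred at $x$. They depend continuously on $x$ in the $C^1$ topology. There are constants $\lambda\in(0,1)$, $K\ge1$ and $\varepsilon_0>0$ for which the following hold.

**(F1) Hyperbolicity** [KH, §§6.4, 19.1]. The function $u$ is Hölder. The map $T$ contracts stable arcs, and $T^{-1}$ contracts unstable arcs, by a factor at most $\lambda$. In particular $u\ge-\log\lambda>0$.

If $d(x,y)\le\varepsilon_0$, the local unstable arc of $x$ meets the local stable arc of $y$ in a single point
$$[x,y]\in W^u_{Kd(x,y)}(x)\cap W^s_{Kd(x,y)}(y).$$
If also $d(T^{-1}x,T^{-1}y)\le\varepsilon_0$, then $T^{-1}[x,y]=[T^{-1}x,T^{-1}y]$. The arc length between two points of $W^u_{\varepsilon_0}(x)$ is at most twice their distance. (The metric bounds just say that short arcs are nearly straight and cross at angles bounded away from zero.)

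**(F2) Equilibrium states** [Bo1; KH, §20.3]. For Hölder $V$, the supremum $P(V)=\sup_{\mu\in\mathcal P_T}(h_T(\mu)+\mu(V))$ is attained by exactly one measure $\mu^V$. This measure is ergodic, and for each fixed $\varepsilon\in(0,\varepsilon_0]$,
$$\mu^V(B_n(\theta,\varepsilon))\asymp e^{\Sigma_nV(\theta)-nP(V)}.$$

**(F3) Pressure** [R, Chapter 7; PP, Chapter 4]. The pressure is real analytic on finite-dimensional spaces of Hölder functions. The function $q\mapsto P(V+qF)$ has derivative $\mu^{V+qF}(F)$. Its second derivative is positive unless $\mu(F)$ is the same for all $\mu\in\mathcal P_T$. Also, $P(-u)=0$ and $\mu^{-u}=m$ [Bo2, §4B].

**(F4) Mass distribution principle** [F, Proposition 2.3]. Let $\nu$ be a finite Borel measure on a manifold. Let $\underline d_\nu(x)$ and $\overline d_\nu(x)$ be the lower and upper limits of $\log\nu(B(x,r))/\log r$ as $r\to0$. For a Borel set $E$:

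- if $\nu(E)>0$ and $\underline d_\nu\ge a$ on $E$, then $\dim_HE\ge a$;
- if $\underline d_\nu\le a$ on $E$, then $\dim_HE\le a$;
- if $\overline d_\nu\le a$ on $E$, then $\dim_PE\le a$.

As usual, $\dim_H\nu$ is the infimum of the Hausdorff dimensions of the sets of full measure.

## 3. The fibre dynamics

Put $\Gamma=\liminf_n\frac1n\Sigma_n\Phi$ and $w_t=\inf_{n\ge0}e^{\Sigma_n\Phi-nt}$. The term $n=0$ shows that $w_t\le1$.

**Lemma 1.** *For $s>t$ there is $\eta>0$ with $\eta w_s\le\varphi_t\le M_tw_t$. Consequently*
$$\{\Gamma<t\}\subseteq N_t\subseteq\{\Gamma\le t\}\qquad\text{and}\qquad S_t=\{\Gamma=t\}.$$

*Proof.* Since $h(x)\le x$, we have $\varphi_{t,n}\le M_te^{\Sigma_n\Phi-nt}$ for all $n$. This gives the upper bound.

Choose $\eta\in(0,M_t]$ with $h(x)\ge e^{t-s}x$ on $[0,\eta]$. Dropping the term $n=0$ from the infimum gives
$$\eta w_s(\theta)\le e^{-s}g(T^{-1}\theta)\,\eta w_s(T^{-1}\theta)\le e^{-t}g(T^{-1}\theta)\,h\bigl(\eta w_s(T^{-1}\theta)\bigr).$$
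As $\eta w_s\le\varphi_{t,0}$ and $h$ is increasing, induction gives $\eta w_s\le\varphi_{t,n}$ for all $n$.

If $\Gamma(\theta)<t$, then $w_t(\theta)=0$, so $\varphi_t(\theta)=0$. If $\Gamma(\theta)>t$, then $w_s(\theta)>0$ for $t<s<\Gamma(\theta)$, so $\varphi_t(\theta)>0$. ∎

This proof works for any bijection $T$ of a set and any bounded positive $g$.

## 4. The function $D$

**Lemma 2.** *We have $\gamma_c\in I$, and (a) holds. For each $t\in I$ there is a number $q(t)$, with the same sign as $t-\gamma_c$, such that*
$$V_t=q(t)(\Phi-t)-D(t)u$$
*has pressure zero. Its equilibrium state $\mu_t$ satisfies $\mu_t(\Phi)=t$ and is the unique maximiser in (1).*

*Proof.* Put $Q(\delta,q,t)=P(q(\Phi-t)-\delta u)$. If $\mu^*$ is the corresponding equilibrium state, (F3) gives the partial derivatives
$$Q_\delta=-\mu^*(u)<0,\qquad Q_q=\mu^*(\Phi)-t,\qquad Q_{qq}>0,\qquad Q_t=-q.$$
For $t\in I$ we solve
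$$Q=Q_q=0\tag{2}$$
in the unknowns $(\delta,q)$.

*Existence.* There are invariant measures with $\mu(\Phi)<t$ and with $\mu(\Phi)>t$. Hence $Q\to\infty$ as $|q|\to\infty$, and $\min_qQ$ is attained. As a function of $\delta$, this minimum has all its difference quotients in $[-\max u,-\min u]$. It therefore has a zero, which gives a solution of (2).

*Uniqueness.* At any solution $\mu^*(\Phi)=t$. Every $\mu\in\mathcal P_T$ with $\mu(\Phi)=t$ satisfies
$$h_T(\mu)-\delta\mu(u)\le Q=0,$$
with equality exactly when $\mu=\mu^*$. So $\delta=D(t)$, and $\mu^*$ is the unique maximiser in (1). Since $Q_{qq}>0$, the value $q=q(t)$ is unique too.

*Analyticity.* At a solution, the Jacobian determinant of (2) in $(\delta,q)$ is $Q_\delta Q_{qq}\ne0$. By the implicit function theorem, $D$ and $q$ are real analytic. Differentiating (2) gives
$$Q_\delta D'=q,\qquad Q_{q\delta}D'+Q_{qq}\,q'=1.\tag{3}$$

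*Shape.* The function $q\mapsto\mu^{q\Phi-u}(\Phi)$ is strictly increasing and equals $\gamma_c$ at $q=0$. So $\gamma_c\in I$. By (F3), the pair $(1,0)$ solves (2) for $t=\gamma_c$. Thus $D(\gamma_c)=1$ and $q(\gamma_c)=0$, and (3) gives
$$D'(\gamma_c)=0,\qquad q'(\gamma_c)=1/Q_{qq}>0,\qquad D''(\gamma_c)=q'(\gamma_c)/Q_\delta<0.$$
Conversely, if $q(t)=0$, then $P(-D(t)u)=0$. This forces $D(t)=1$, hence $\mu_t=m$ and $t=\gamma_c$. So $\gamma_c$ is the only zero of $q$, and $q(t)$ has the sign of $t-\gamma_c$. By (3), $D'(t)$ has the opposite sign. In particular $0\le D\le D(\gamma_c)=1$. ∎

## 5. Averaging along unstable arcs

Put $r_n=r_n(\theta)=e^{-\Sigma_nu(\theta)}\le1$. Geometrically, $B_n(\theta,\varepsilon)$ is a strip of width about $r_n$ around the unstable arc of $\theta$. If its mass is spread evenly along its length, a fraction of about $r_n$ lands in $B(\theta,r_n)$. We now prove this.

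For $y\in W^s_1(T^{-n}\theta)$ we have $d(T^jy,T^{j-n}\theta)\le\lambda^j$ for all $j\ge0$. Since $u$ is Hölder, there is a constant $L\ge1$, independent of $\theta$, $n$ and $y$, such that
$$\|dT^n|E^s(y)\|=\exp\Bigl(-\sum_{j=0}^{n-1}u(T^jy)\Bigr)\in[r_n/L,\ Lr_n].$$
Integrating along the stable arc gives, for $0<\rho\le1$,
$$W^s_{\rho r_n/L}(\theta)\ \subseteq\ T^nW^s_\rho(T^{-n}\theta)\ \subseteq\ W^s_{L\rho r_n}(\theta).\tag{4}$$

Fix $\rho>0$ with $4\rho\le\min(\varepsilon_0,1/L)$, and put $\varepsilon=\rho/K$ and $c=\varepsilon/L$. Let $\ell_x$ be normalised arc length on $W^u_{2\rho}(x)$, an arc of length $4\rho$.

**Lemma 3.** *Let $\mu$ be any Borel probability measure on $\Theta$, and let $\nu=\int\ell_x\,d\mu(x)$. For all $\theta\in\Theta$ and $n\ge0$,*
$$\nu(B(\theta,r_n))\ge\tfrac12\,r_n\,\mu(B_n(\theta,\varepsilon)),\tag{5}$$
$$\nu(B(\theta,cr_n))\le r_n\,\mu(B_n(\theta,4\rho)).\tag{6}$$

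*Proof.* Let $x\in B_n(\theta,\varepsilon)$ and $z=[x,\theta]\in W^u_\rho(x)$. Then
$$T^{-n}z=[T^{-n}x,T^{-n}\theta]\in W^s_\rho(T^{-n}\theta),$$
so $d(z,\theta)\le L\rho r_n\le r_n/4$ by (4). The arc $W^u_{\rho r_n}(z)$ therefore lies in both $W^u_{2\rho}(x)$ and $B(\theta,r_n)$. Hence $\ell_x(B(\theta,r_n))\ge r_n/2$. Integrating over $x$ gives (5).

Now suppose that $W^u_{2\rho}(x)$ contains a point $y\in B(\theta,cr_n)$. Then
$$z=[y,\theta]\in W^u_{3\rho}(x)\cap W^s_{\rho r_n/L}(\theta),$$
so $T^{-n}z\in W^s_\rho(T^{-n}\theta)$ by (4). For $0\le k\le n$, the contraction of arcs gives
$$d(T^{-k}x,T^{-k}z)\le3\rho,\qquad d(T^{-k}z,T^{-k}\theta)\le\rho.$$
Thus $\ell_x(B(\theta,cr_n))=0$ unless $x\in B_n(\theta,4\rho)$. For every $x$, any two points of $W^u_{2\rho}(x)\cap B(\theta,cr_n)$ are within arc length $4cr_n$ of each other. So $\ell_x(B(\theta,cr_n))\le cr_n/\rho\le r_n$. Integrating over $x$ gives (6). ∎

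Define
$$\nu_t=\int\ell_x\,d\mu_t(x).$$
Since $P(V_t)=0$, Lemma 3 and (F2) give the key estimate: for **every** $\theta$ and $n$,
$$\boxed{\ \nu_t(B(\theta,r_n))\ \asymp\ r_n^{\,1+D(t)}\,e^{\,q(t)\,(\Sigma_n\Phi(\theta)-nt)}.\ }\tag{7}$$
Indeed, the right side equals $r_ne^{\Sigma_nV_t(\theta)}$, so the lower bound follows from (5). For the upper bound, fix $j$ with $\lambda^j\le c$. For $n\ge j$ we have $r_n\le cr_{n-j}$, and we apply (6) at time $n-j$. This shift changes the right side of (7) by a bounded factor. For $n<j$ the upper bound is trivial.

## 6. Proof of the theorem

Part (a) was proved in Lemma 2. Let
$$G_t=\{\theta:\tfrac1n\Sigma_n\Phi(\theta)\to t\}.$$
Birkhoff's theorem gives $\mu_t(G_t)=1$. Points on one unstable leaf have asymptotic backward orbits, so $G_t$ is a union of unstable leaves. Hence $\nu_t(G_t)=1$ as well. By Lemma 1, $G_t\subseteq S_t$.

Taking logarithms in (7) gives
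$$\frac{\log\nu_t(B(\theta,r_n))}{\log r_n}=1+D(t)-q(t)\,\frac{\frac1n\Sigma_n\Phi(\theta)-t}{\frac1n\Sigma_nu(\theta)}+O(1/n).$$
The denominator $\frac1n\Sigma_nu$ stays between two positive constants. Local dimensions can be computed along the radii $r_n$, because $r_n\to0$ and $r_{n+1}/r_n\ge e^{-\max u}$. Since $q(t)$ has the sign of $t-\gamma_c$, we read off
$$\underline d_{\nu_t}=\overline d_{\nu_t}=1+D(t)\quad\text{on }G_t,\tag{8}$$
$$\underline d_{\nu_t}\le1+D(t)\quad\text{on }\{\Gamma\le t\},\quad\text{if }t\le\gamma_c,\tag{9}$$
$$\overline d_{\nu_t}\le1+D(t)\quad\text{on }\{\Gamma\ge t\},\quad\text{if }t\ge\gamma_c.\tag{10}$$

**Parts (c) and (d).** We have shown that $\mu_t(S_t)=\nu_t(S_t)=1$. Any $\mu\in\mathcal P_T$ with $\mu(S_t)=1$ has $\mu(\Phi)=\mu(\Gamma)=t$ by Birkhoff's theorem, so (c) follows from Lemma 2. By (8) and (F4),
$$\dim_H\nu_t=\dim_HG_t=1+D(t).\tag{11}$$

**Part (b).** Lemma 1 gives
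$$\bigcup_{s<t}G_s\subseteq N_t\subseteq\{\Gamma\le t\},\qquad G_t\subseteq S_t=\{\Gamma=t\},\qquad\bigcup_{s>t}G_s\subseteq\Theta\setminus N_t\subseteq\{\Gamma\ge t\}.$$
The lower bounds follow from (11) and the continuity of $D$. The upper bounds follow from (9), (10), (F4) and $\dim_H\le\dim_P$.

**Part (e).** The function $\varphi_t$ is an infimum of continuous functions, so $N_t$ is a $G_\delta$ set. For $s\in I$ with $s<t$, the measure $\nu_s$ is carried by $N_t$ and has full support by (7). So $N_t$ is dense. By Baire's theorem, every countable cover of $N_t$ has a member that is dense in some ball, and hence has upper box dimension $2$. Thus $\dim_PN_t=2$.

For the attractor we use the measures $\nu_s\times\mathrm{Leb}$ on $\Theta\times[0,M_t]$. Their local dimensions are those of $\nu_s$ plus one. For $s\in I$ with $s>t$ we have $\varphi_t>0$ on $G_s$, so the part of $\mathcal A_t$ above $G_s$ has positive measure. By (8) and (F4), $\dim_H\mathcal A_t\ge2+D(s)$. Letting $s\downarrow\max(t,\gamma_c)$ gives the lower bounds.

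The upper bound $3$ is trivial. For $t\ge\gamma_c$ we use
$$\mathcal A_t\subseteq(\Theta\times\{0\})\cup\bigl(\{\Gamma\ge t\}\times[0,M_t]\bigr).$$
The first set has packing dimension $2$. By (10) and (F4), the second has packing dimension at most $2+D(t)$. ∎

## 7. Why the clause on $\dim_H\mu_t$ must be corrected

Let $T$ be the automorphism $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ of the flat torus, with eigenvalues $\Lambda>1$ and $\Lambda^{-1}$. Let $\Phi(\theta)=\cos2\pi\theta_1$. Then $u=\log\Lambda$, the measure $m$ is Lebesgue measure, $\gamma_c=0$ and $\gamma_{\max}=1$. Take $t\in(0,1)$, so that $D(t)<1$ by (a).

For small $\varepsilon$, if $d(T^kx,T^k\theta)\le\varepsilon$ for all $|k|\le n$, then both eigencomponents of $x-\theta$ have length at most $\varepsilon\Lambda^{-n}$. Hence
$$B(\theta,\Lambda^{-n})\supseteq T^{-n}B_{2n}(T^n\theta,\varepsilon).$$
Since $\mu_t(V_t)=-D(t)\log\Lambda$, (F2) and Birkhoff's theorem give, for $\mu_t$-almost every $\theta$,
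$$\mu_t(B(\theta,\Lambda^{-n}))\ge\mathrm{const}\cdot\exp\sum_{k=-n}^{n-1}V_t(T^k\theta)=\Lambda^{-2nD(t)+o(n)}.$$
By (F4),
$$\dim_H\mu_t\le2D(t)<1+D(t).$$
By the uniqueness in (c), no other invariant measure can satisfy the printed statement either.

In general, Young's formula for ergodic measures of surface diffeomorphisms [Y] gives
$$\dim_H\mu_t=\frac{h_T(\mu_t)}{\mu_t(u)}+\frac{h_T(\mu_t)}{\mu_t(\log\|dT|E^u\|)}.$$
The first term is $D(t)$. The second equals $1$ exactly when $\mu_t$ is the SRB measure of $T$. As $\mu_t(\Phi)=t$, the printed equality holds for at most one value of $t$. The error does not affect any of the dimension formulas for sets in [KO].
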